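# The local Cauchy formula for slice-regular functions from a single resolvent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perotti proved a Cauchy-type formula that recovers a quaternionic slice-regular function from data on the boundary of an open set with no axial symmetry. We give a short proof of the full theorem. For the resolvent $(s-y)^{-1}$, a linear identity between Perotti's two kernels turns the formula into the Cauchy–Fueter formula for a translate of the Cauchy–Fueter kernel itself. The general case follows by superposition, using the ordinary Cauchy formula in the plane. The proof uses no Laplacian, no Fueter mapping theorem and no theorem of slice analysis.

## 1. The theorem

Write a quaternion as $y=y_0+iy_1+jy_2+ky_3$, or as $y=\alpha+J\beta$ with $\alpha,\beta\in\mathbb R$ and $J^2=-1$. Let $\mathbb H_{\mathbb C}=\mathbb H\oplus\iota\mathbb H$, where $\iota^2=-1$ and $\iota$ **commutes with every quaternion**. Throughout, $\mathbb C$ means $\mathbb R+\iota\mathbb R$. For $a,b\in\mathbb H$ put $(a+\iota b)^*=a-\iota b$.

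We use the same definitions as [P], which come from [GP1]. Let $D\subset\mathbb C$ be open and symmetric about $\mathbb R$. The corresponding *axially symmetric* open set is
$$
\Omega_D=\{\alpha+J\beta:\ \alpha+\iota\beta\in D,\ J\in\mathbb H,\ J^2=-1\}.
$$
A *stem function* is a map $G=G_1+\iota G_2:D\to\mathbb H_{\mathbb C}$ with $G(\bar z)=G(z)^*$. It induces the function
$$
g(\alpha+J\beta)=G_1(z)+JG_2(z),\qquad z=\alpha+\iota\beta,
$$
on $\Omega_D$. This function is *slice-regular* if $G$ is holomorphic. In that case $G'$ induces a slice-regular function $f$, and $g$ is called a *slice primitive* of $f$. Since $G'=\partial G/\partial\alpha$, we have $f=\partial g/\partial y_0$. The *spherical derivative* of $g$ is
$$
h(y)=(y-\bar y)^{-1}\bigl(g(y)-g(\bar y)\bigr),\qquad y\in\Omega_D\setminus\mathbb R .
$$
In [P] this function is denoted by $\mathcal Sf$.

Let $E(q)=\bar q/(2\pi^2|q|^4)$ be the Cauchy–Fueter kernel, and let
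$$
Dy=dy_1\wedge dy_2\wedge dy_3-i\,dy_0\wedge dy_2\wedge dy_3+j\,dy_0\wedge dy_1\wedge dy_3-k\,dy_0\wedge dy_1\wedge dy_2 .
$$
For fixed $x\in\mathbb H$, abbreviate $\omega=E(y-x)\,Dy$. Perotti's kernels, defined for $y\notin\mathbb R\cup\{x\}$, are
$$
K_1=(\omega y-\bar x\omega)(y-\bar y)^{-1},\qquad
K_2=(\bar x\omega-\omega\bar y)(y-\bar y)^{-1}.
$$

**Theorem** (Perotti). *Let $f$ be slice-regular on $\Omega_D$.*

*(a) If every component of $D$ is simply connected, then $f$ has a slice primitive.*

*(b) Let $g$ be any slice primitive of $f$, and let $h$ be its spherical derivative. Let $U\subset\mathbb H$ be a bounded open set with rectifiable boundary and $\overline U\subset\Omega_D$. Then for every $x\in U$,*
$$
f(x)=\int_{\partial U}\bigl(K_1(x,y)f(y)+K_2(x,y)h(y)\bigr).\tag{1}
$$
*The integrand extends smoothly across the real axis to a neighbourhood of $\partial U$.*

Together, (a) and (b) give [P, Theorem 12], the main theorem of that paper. The set $U$ need not be symmetric or connected, and its boundary may meet $\mathbb R$ in any way.

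## 2. Previous work and what is new

Slice-regular functions were introduced by Gentili and Struppa [GS]. Colombo, Gentili and Sabadini [CGS] proved a Cauchy formula over symmetric planar contours. Ghiloni and Perotti [GP2] proved one over boundaries of axially symmetric open sets. Formula (1) removes the symmetry of the integration domain. Later work includes related decompositions over alternative algebras [P3], and a residue formula on non-symmetric domains with a volume correction term [A].

The only earlier proof of (1) that I know is Perotti's. Leaving aside the parts of [P] that (1) does not need, it has four stages.

1. Fueter's mapping theorem shows that $\Delta g$ and $\Delta(yg)$ are monogenic. It is quoted from [P2], where it follows from the harmonicity of spherical derivatives.
2. An identity from [P2] expresses $\Delta g$ as $-4$ times the slice derivative of $h$. With the Leibniz rules for slice and spherical derivatives, it gives $f=-\frac14\Delta(yg)+\frac14\bar y\,\Delta g$.
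3. The Cauchy–Fueter formula is applied to the two Laplacians.
4. A lemma of Krausshar and Perotti [KP, Lemma 23] eliminates the Laplacians again, in favour of $f$ and $h$.

**What is new here is the proof.** It keeps the classical Cauchy–Fueter formula and dispenses with stages 1, 2 and 4, together with all the results they quote. The key observation is the identity
$$
K_1\,(s-\bar y)+K_2\,(s-y)=(s-\bar x)\,\omega\qquad(s\in\mathbb C),
$$
which proves (1) for a resolvent at once. The only differential equation to be checked is of first order and concerns one explicit rational function. That function has no singularity on the real axis in the region where we use it, so real points need no separate argument.

The resolvent representation in Step 1 below is the Riesz–Dunford calculus, applied to slice-regular functions by Vasilescu [V]. The functions $M_s$ and $Q^{-1}$ below are, up to constants, versions with a central parameter $s$ of known kernels. The first is the Fueter kernel of Colombo, Sabadini and Sommen [CSS]. The second is the pseudo-Cauchy kernel used in [CDPS] to represent axially harmonic functions. I borrow these ideas, but prove everything that is needed about them.

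## 3. Two classical formulas

Apart from the existence of holomorphic primitives on simply connected plane domains, we quote only the following two results.

**Cauchy's formula** [R, Theorem 13.5]. If $L$ is a compact subset of an open set $D\subset\mathbb C$, there is a cycle $\Gamma$ in $D\setminus L$ such that
$$
G(z)=\frac1{2\pi\iota}\int_\Gamma\frac{G(s)}{s-z}\,ds\tag{C}
$$
for all $z\in L$ and all $G$ holomorphic on $D$.

**The Cauchy–Fueter formula** [F, S]. Put $\nabla=\partial_{y_0}+i\partial_{y_1}+j\partial_{y_2}+k\partial_{y_3}$. A smooth $\mathbb H$-valued function $w$ is *monogenic* if $\nabla w=0$. If $U$ is a bounded open set with rectifiable boundary and $w$ is monogenic near $\overline U$, then
$$
w(x)=\int_{\partial U}\omega\,w(y)\qquad(x\in U).\tag{CF}
$$

Both formulas hold for $\mathbb H_{\mathbb C}$-valued functions. Apply (C) to the four complex coordinates, and apply (CF) to $w_1$ and $w_2$ when $w=w_1+\iota w_2$.

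## 4. Proof of the theorem

**(a)** Let $F$ be the stem function of $f$, and let $H$ be a holomorphic primitive of $F$ on $D$. Then $G(z)=\frac12\bigl(H(z)+H(\bar z)^*\bigr)$ is a holomorphic stem function with $G'=F$.

**(b)** Let $G$ be the stem function of $g$. Choose a compact neighbourhood $L\subset D$ of the compact set $\{\alpha\pm\iota\beta:\alpha+J\beta\in\overline U\}$, and take $\Gamma$ as in (C). The set
$$
V=\{\alpha+J\beta:\ \text{both }\alpha\pm\iota\beta\text{ lie in the interior of }L\}
$$
is an open neighbourhood of $\overline U$, invariant under $y\mapsto\bar y$. Write $d\mu(s)=G(s)\,ds/(2\pi\iota)$. This $\mathbb H_{\mathbb C}$-valued measure on $\Gamma$ always stands on the right.

**Step 1: $g$ is a superposition of resolvents.** Let $s\in\Gamma$, $y=\alpha+J\beta\in V$ and $z=\alpha+\iota\beta$. Then
$$
Q:=(s-y)(s-\bar y)=(s-y_0)^2+y_1^2+y_2^2+y_3^2=(s-z)(s-\bar z)
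$$
is a nonzero complex number. So the commuting elements $s-y$ and $s-\bar y$ are invertible.

The elements $e_\pm=\frac12(1\mp\iota J)$ satisfy $e_++e_-=1$, $ye_+=ze_+$ and $ye_-=\bar ze_-$. Hence $(s-y)^{-1}=e_+/(s-z)+e_-/(s-\bar z)$, and (C) gives
$$
\int_\Gamma(s-y)^{-1}d\mu(s)=e_+G(z)+e_-G(\bar z)=G_1(z)+JG_2(z)=g(y).\tag{2}
$$

**Step 2: the two derivatives of a resolvent have a common monogenic factor.** Put
$$
M_s(y)=(s-y)^{-2}(s-\bar y)^{-1}=Q^{-2}(s-\bar y).
$$
(For real $s$ this is $2\pi^2E(s-y)$.) Since $\nabla Q=-2(s-y)$ and $\nabla(s-\bar y)=-4$, we have on all of $V$
$$
\nabla M_s=4Q^{-3}(s-y)(s-\bar y)-4Q^{-2}=0.\tag{3}
$$
Moreover,
$$
\partial_{y_0}(s-y)^{-1}=(s-y)^{-2}=(s-\bar y)M_s(y),
$$
$$
(y-\bar y)^{-1}\bigl[(s-y)^{-1}-(s-\bar y)^{-1}\bigr]=Q^{-1}=(s-y)M_s(y).
$$
Applying these two operations to (2) gives
$$
f(y)=\int_\Gamma(s-\bar y)M_s(y)\,d\mu(s),\qquad
h(y)=\int_\Gamma(s-y)M_s(y)\,d\mu(s),\tag{4}
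$$
on $V$ and on $V\setminus\mathbb R$ respectively.

**Step 3: the kernel identity.** The elements $y$, $\bar y$ and $(y-\bar y)^{-1}$ commute, so the definitions of the kernels give
$$
K_1+K_2=\omega,\qquad K_1\bar y+K_2y=\bar x\,\omega.\tag{5}
$$
Since $s$ is central, $K_1(s-\bar y)+K_2(s-y)=(s-\bar x)\,\omega$. With (4), this yields
$$
K_1f(y)+K_2h(y)=\int_\Gamma(s-\bar x)\,\omega\,M_s(y)\,d\mu(s).
$$
The right side is smooth for $y\in V\setminus\{x\}$, including real $y$. This is the asserted extension.

Now integrate over $\partial U$. The integrand is continuous on the compact set $\Gamma\times\partial U$, and $\partial U$ has finite three-dimensional measure, so the two integrals can be exchanged. By (3), (CF) and the first formula in (4),
$$
\begin{aligned}
\int_{\partial U}\bigl(K_1f+K_2h\bigr)
&=\int_\Gamma(s-\bar x)\Bigl(\int_{\partial U}\omega\,M_s(y)\Bigr)d\mu(s)\\
&=\int_\Gamma(s-\bar x)M_s(x)\,d\mu(s)=f(x).\qquad\blacksquare
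\end{aligned}
$$

## 5. Remarks

None of these remarks is needed for the proof.

**1. Where the kernels come from.** For $y\notin\mathbb R$, the linear system (5) has exactly one solution, namely Perotti's pair $K_1,K_2$. His kernels are therefore the coefficients of the linear polynomial $s\mapsto(s-\bar x)\omega$ in the interpolation basis $s-\bar y,\ s-y$.

**2. The local formula** [P, Corollary 14]. Let $D$ be arbitrary and let $\alpha+J\beta\in\Omega_D$. Take a disc $B\subset D$ centred at $\alpha+\iota\beta$, disjoint from $\mathbb R$ if $\beta\ne0$. Let $D'$ be the union of $B$ and its mirror image. Its components are discs, so (1) holds for every bounded open $U$ with rectifiable boundary and $\overline U\subset\Omega_{D'}$. Differentiating in $x_0$ under the integral sign gives the formulas for the slice derivatives [P, Corollary 19].

**3. The monogenic decomposition.** By (3), the functions
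$$
u=\int_\Gamma M_s\,d\mu(s),\qquad v=\int_\Gamma sM_s\,d\mu(s)
$$
are monogenic on $V$. Formula (4) says that $f=v-\bar yu$ and $h=v-yu$. Off the real axis it follows that
$$
u=(y-\bar y)^{-1}(f-h),\qquad v=(y-\bar y)^{-1}(yf-\bar yh).
$$
So $u$ and $v$ are $\mathbb H$-valued and independent of $\Gamma$, and they patch to monogenic functions on $\Omega_D$. They are the components $g_2$ and $g_1$ of the decomposition in [P, Theorem 8].

By (5), the integrand in (1) equals $\omega v-\bar x\omega u$. Applying (CF) to $u$ and $v$ thus gives (1) without exchanging integrals. In particular, (1) holds under any notion of boundary integration for which (CF) holds.

**4. The choice of primitive.** The arXiv version of [P] treats $\mathcal Sf=h$ as independent of $g$. This is correct on components of $\Omega_D$ that meet $\mathbb R$, where two primitives differ by a quaternionic constant. It can fail on other components.

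For example, on $D=\mathbb C\setminus\mathbb R$ the locally constant stem function $G(z)=\iota\operatorname{sgn}(\operatorname{Im}z)$ induces $g(y)=\operatorname{Im}y/|\operatorname{Im}y|$. This is a slice primitive of $0$, and $h(y)=1/|\operatorname{Im}y|\neq0$. Formula (1) is unaffected, since we have proved it for every choice of primitive.
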